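\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bra}{\mathopen{<}}
\newcommand{\ket}{\mathclose{>}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Pk}{\mathcal{P}}
\newcommand{\Sig}{\mathscr{S}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\Av}{\mathbf{A}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\title[The Hadamard Property in a Plane Electromagnetic Wave]{A Short Proof of the
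Hadamard Property of the Fermionic Projector in a Plane Electromagnetic Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Finster and Reintjes that the fermionic
projector in a smooth plane electromagnetic wave is of Hadamard form.
The only estimate needed is an integration by parts in time, based on the fact that the
local frequency of a Volkov mode never changes sign. The strong mass oscillation property
and the formula for the fermionic signature operator are derived along the way
from Plancherel's theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The vacuum of the free Dirac field is obtained by filling all solutions of negative
frequency. A time-dependent external field mixes frequencies, and another rule is
needed for selecting a state. The {\em{fermionic signature operator}}~\cite{finite, infinite}
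supplies such a rule: one fills its negative spectral subspace. The result
is called the fermionic projector (FP) state. For this state to be useful in perturbative
quantum field theory, its two-point distribution must be of {\em{Hadamard form}},
which is a condition on the wave front set~\cite{radzikowski}. The condition can fail
for FP states~\cite{fewster+lang}, so it has to be checked in each background
(see for example~\cite{hadamard, krpoun}).

This paper deals with the background of a {\em{plane electromagnetic wave}}~$A(t+x)$
with an arbitrary smooth profile. Finster and Reintjes~\cite[Theorems~5.5 and~8.1]{FR}
proved that in this case the signature operator is the sign of the momentum~$u$
conjugate to~$t-x$, and that the FP state is a Hadamard state.
Our objective is to prove both statements by a shorter and more elementary argument.

Let us describe the earlier work. The proof in~\cite{FR} first transfers the scalar product
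to null planes, using decay estimates for the Klein-Gordon equation in null directions.
The fermionic projector is then written as a singular integral of the causal fundamental
solution along the light rays of the wave. Since the sign of~$u$ gives no information on
momenta parallel to these rays, the wave front set is determined in four separate
lemmas, which draw on the light-cone expansion. We do not know of another proof.
The underlying mode solutions are due to Volkov~\cite{volkov}, and the state defined by
the sign of~$u$ appears in~\cite[Section~5.2]{fradkin}. Orthonormality and
completeness of the modes were studied in~\cite{zakowicz, boca, dipiazza}. The Feynman
propagator in a plane wave is known in closed form~\cite{schwinger, brown+kibble, dipiazza}.
These formulas display its singularities, but they do not address the
signature operator, and we shall not need them.

Our argument rests on the following observation. The time derivative of the phase of
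a Volkov mode with transverse momentum~$\kk$ is
\beq \label{freqintro}
u + \frac{m^2 + |\kk + \Av(t+x)|^2}{4u} \:,
\eeq
where~$\Av=(A_2,A_3)$. This {\em{local frequency}} has the sign of~$u$ at every point, and it
becomes large as~$u \rightarrow 0$. We may therefore integrate by parts in~$t$, although
the modes are labelled by a null momentum. The resulting estimate treats all
momenta at once, including those parallel to the wave.

After the preliminaries (Section~\ref{secprelim}), we show that for fixed~$\kk$
the Dirac equation is the free two-dimensional Dirac equation in a new null coordinate
(Section~\ref{secfree}). The estimate is proved in Section~\ref{secphase}
(Lemma~\ref{lemmaphase}). Completeness of the modes is inherited from the free equation
(Section~\ref{seccomplete}), and the signature operator follows from Plancherel's theorem
(Section~\ref{secsig}). The main result is Theorem~\ref{thmH} in Section~\ref{sechadamard}.
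We close with an example and an outlook (Sections~\ref{secex} and~\ref{secoutlook}).

No result of~\cite{FR} is used, but two ideas are taken from there. One is the null coordinate
of Section~\ref{secfree}, which serves in~\cite{FR} to obtain decay estimates for
the Klein-Gordon equation. The other is the cancellation of the potential in the mass integral
in Section~\ref{secsig}. The last step of our proof, in which a sign condition on the
frequency is combined with the known wave front set of the causal fundamental solution,
is standard (see~\cite{radzikowski, passivity}, and~\cite{wrochna} for static external fields).

\section{Preliminaries} \label{secprelim}
We denote the points of Minkowski space~$\scrM$ by~$p=(t,x,y,z)$ and write~$\xi p$ for the
Minkowski product of signature~$(+,-,-,-)$. We set
\[ s = t+x\:, \qquad l = t-x\:, \qquad \yy = (y,z) \:. \]
Throughout, $A=A(s)$ is a smooth real potential in the Lorenz gauge. Nothing is assumed
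about its behavior as~$s \rightarrow \pm \infty$. The Dirac equation of mass~$m>0$ is
\[ (\Dir - m)\, \psi = 0 \qquad \text{with} \qquad \Dir = \gamma^j (i \partial_j + A_j) \:. \]
Its Cauchy problem is well posed, and solutions propagate at most with the speed of
light (see~\cite{baer+ginoux}). For two smooth solutions, at least one of which has
spatially compact support, current conservation shows that
\[ (\psi | \phi)_m := 2 \pi \int_{t = \text{const}} \psi^\dagger \phi \: dx\, d\yy \]
is independent of~$t$. The completion of the spatially compact solutions is the Hilbert
space~$\H_m$, which is isomorphic to~$L^2(\R^3, \C^4)$ via the initial data.

The space-time inner product is
\beq \label{stip}
\bra \psi | \phi \ket := \int_\scrM \psi^\dagger \gamma^0 \phi\: d^4p
= \frac{1}{2} \int_\R \bigg( \int_{\R^3} \psi^\dagger \gamma^0 \phi \: dl\, d\yy \bigg)\, ds \:.
\eeq
If neither factor has compact support, we take the iterated integral on the right as the
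definition. This is the order of integration used in~\cite[Section~5]{FR}, and it gives
the Lebesgue integral whenever the latter exists.

Let~$s_m^\vee$ and~$s_m^\wedge$ be the advanced and retarded Green's operators of~$\Dir-m$, and
let~$k_m = (s_m^\vee - s_m^\wedge)/(2 \pi i)$ be the causal fundamental solution.
For a smooth solution~$\psi$ and~$f \in C^\infty_0(\scrM, \C^4)$ we have
$\partial_j (\psi^\dagger \gamma^0 \gamma^j s_m^\wedge f) = -i \psi^\dagger \gamma^0 f$.
Integrating up to a time later than~$\supp f$ gives the familiar identity
\beq \label{dual}
(\psi \,|\, k_m f)_m = \bra \psi | f \ket \:.
\eeq
By continuity, it also holds for all~$\psi \in \H_m$.

Now let the mass vary in an interval~$I=(m_L, m_R)$ with~$m_L>0$. Let~$\H^\infty$ be
the space of families~$\psi=(\psi_m)_{m \in I}$ of solutions with initial data
in~$C^\infty_0(\R^3 \times I, \C^4)$, and set~$\p \psi = \int_I \psi_m\, dm$.
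The following notions are from~\cite[Section~4]{infinite}.

\begin{Def} \label{defsig}
The operator~$\Dir$ has the {\bf{strong mass oscillation property}} if, for some~$c>0$
and all~$\psi, \phi \in \H^\infty$,
\[ |\bra \p \psi | \p \phi \ket| \leq c \int_I \|\psi_m\|_m\, \|\phi_m\|_m\: dm \:. \]
In this case, the {\bf{fermionic signature operators}} are the uniformly bounded
operators~$\Sig_m$ on~$\H_m$ such that for all~$\psi, \phi \in \H^\infty$
the function~$m \mapsto (\psi_m | \Sig_m \phi_m)_m$ is continuous and
\beq \label{Sdef}
\bra \p \psi | \p \phi \ket = \int_I (\psi_m \,|\, \Sig_m \phi_m)_m\: dm \:.
\eeq
The {\bf{fermionic projector}} is~$P = -\chi_{(-\infty,0)}(\Sig_m)\, k_m$. Its kernel is
the distribution~$\Pk$ on~$\scrM \times \scrM$ with
$\Pk(\overline{f} \otimes g) = \bra f | P g \ket$ for~$f,g \in C^\infty_0(\scrM, \C^4)$,
where~$\overline{f} = f^\dagger \gamma^0$.
\end{Def}
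\noindent
These conditions determine~$\Sig_m$ uniquely, as one sees by multiplying~$\psi_m$
by smooth functions of~$m$.

\section{Reduction to the Free Dirac Equation in Two Dimensions} \label{secfree}
The Lorenz condition reads~$A_0'=A_1'$, which says that the one-form~$A_0\, dt + A_1\, dx$ is closed.
It can thus be removed by a gauge transformation. This multiplies all wave functions by
a smooth phase independent of~$m$, and so it changes neither inner products nor wave front sets.
Hence we assume that~$A_0=A_1=0$ and write~$\Av=(A_2, A_3)$.
With the Pauli matrices~$\sigma_j$, we choose the representation
\[ \gamma^0 = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \qquad
\gamma^1 = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}, \qquad
\gamma^j = \begin{pmatrix} i \sigma_j & 0 \\ 0 & -i \sigma_j \end{pmatrix} \quad (j=2,3) \:. \]
Fix~$\kk=(k_2,k_3) \in \R^2$ and set
\[ \kappa(s) = \sum_{j=2,3} \sigma_j \big(k_j + A_j(s) \big) \:,\qquad B(s) = m - i \kappa(s) \:. \]
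The matrix~$\kappa$ is Hermitian, and~$B^\dagger B = m^2 + |\kk+\Av|^2$.
For a wave function~$e^{-i \kk \cdot \yy}\, (\psi_1, \psi_2)$ with~$\psi_{1}(s,l), \psi_2(s,l) \in \C^2$,
the Dirac equation becomes
\beq \label{sep}
2i\, \partial_s \psi_1 = B^\dagger \psi_2 \:,\qquad 2i\, \partial_l \psi_2 = B\, \psi_1 \:.
\eeq
Following~\cite[Section~3]{FR}, we replace~$s$ by the null coordinate
\[ \zeta(s) = \int_0^s \big( m^2 + |\kk+\Av(s')|^2 \big)\: ds' \:. \]
Since~$\zeta' \geq m^2$, this is an increasing diffeomorphism of~$\R$.
The substitution~$\psi_1 = \chi_1$, $\psi_2 = B \chi_2$ turns~\eqref{sep} into
\beq \label{free}
2i\, \partial_\zeta \chi_1 = \chi_2 \:,\qquad 2i\, \partial_l \chi_2 = \chi_1 \:.
\eeq
This is the free Dirac equation of mass one, with time~$T=(\zeta+l)/2$ and
position~$X=(\zeta-l)/2$. For~$u \neq 0$ it has the plane wave solutions
\beq \label{plane}
e^{-i ( ul + \zeta/(4u) )}\: e_u \qquad \text{with} \qquad
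e_u = \begin{pmatrix} 1 \\ 1/(2u) \end{pmatrix} .
\eeq
Here the entries are $2 \times 2$ blocks, so that~$e_u$ is a $4 \times 2$ matrix
whose two columns account for the spin.
Transforming back, we obtain the {\em{Volkov modes}}
\beq \label{volkov}
E_{u,\kk} = e^{-i \theta} \begin{pmatrix} 1 \\ B(s)/(2u) \end{pmatrix}
\qquad \text{with} \qquad \theta = ul + \frac{\zeta(s)}{4u} + \kk \cdot \yy \:.
\eeq
Inner products with~$E_{u,\kk}$ are taken column by column and are thus vectors in~$\C^2$.

\section{Non-Stationary Phase in the Time Direction} \label{secphase}
We measure the size of the mode parameters by
\[ \lambda = |u| + \frac{1+|\kk|^2}{|u|} \:. \]
Note that~$|u|$, $1/|u|$, $1+|\kk|$ and~$(1+|\kk|)/|u|$ are all bounded by~$2\lambda$.
In particular, $\lambda^{-4}$ is integrable over~$(u,\kk) \in \R^3$.

\begin{Lemma} \label{lemmaphase}
Let~$f \in C^\infty_0(\scrM, \C^4)$ and~$f_\xi(p) := e^{-i \xi p} f(p)$. Then for every~$N \in \N$,
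\begin{align}
|\bra E_{u,\kk} | f_\xi \ket| &\leq C\, \lambda && \text{for all~$\xi \in \R^4$}\:, \label{trivial} \\
|\bra E_{u,\kk} | f_\xi \ket| &\leq C_N\, \big( \lambda + |\xi^0| \big)^{-N}
&& \text{if~$u\, \xi^0 \leq 0$} \:. \label{rapid}
\end{align}
The constants are independent of~$u$, $\kk$ and~$\xi$. They are uniform for~$m$ in a compact
subset of~$(0, \infty)$ and~$f$ in a bounded subset of~$C^\infty_0(\scrM, \C^4)$.
\end{Lemma}
\begin{proof}
By~\eqref{volkov}, $\bra E_{u,\kk} | f_\xi \ket = \int e^{i (\theta - \xi p)}\, h \: d^4p$,
where the amplitude~$h$ is supported in~$\supp f$ and~$|\partial_t^j h| \leq C_j \lambda$
for all~$j \geq 0$. This gives~\eqref{trivial}. The time derivative of the phase is
\[ \omega = u + \frac{m^2 + |\kk+\Av(s)|^2}{4u} - \xi^0 \:. \]
If~$u \,\xi^0 \leq 0$, there is no cancellation between the three summands. On~$\supp f$,
the potential and each of its derivatives are bounded. As~$m>0$, it follows that
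$m^2 + |\kk+\Av|^2 \geq c\, (1+|\kk|^2)$ there. Hence, on~$\supp f$,
\[ |\omega| \geq c\, \big(\lambda + |\xi^0| \big) \qquad \text{and} \qquad
|\partial_t^j \omega| \leq C_j\, \lambda \quad (j \geq 1) \:. \]
Consequently, $1/\omega$ and each of its $t$-derivatives are~$O((\lambda+|\xi^0|)^{-1})$.
An integration by parts in~$t$ replaces~$h$ by~$i \partial_t (h/\omega)$.
After~$N+1$ such steps we obtain~\eqref{rapid}.
\end{proof}

\section{Completeness of the Volkov Modes} \label{seccomplete}
For a smooth, spatially compact solution~$\psi$ we introduce the mode coefficients
\[ \hat{\psi}(u,\kk) := (2 \pi)^{-4}\, (E_{u,\kk} | \psi)_m \in \C^2 \:. \]
Averaging over time with~$\rho \in C^\infty_0(\R)$, $\int \rho = 1$, we can write
$\hat{\psi} = (2 \pi)^{-3} \bra E_{u,\kk} | \rho(t) \gamma^0 \psi \ket$.
Thus Lemma~\ref{lemmaphase} with~$\xi=0$ yields
\beq \label{decay}
|\hat{\psi}(u,\kk)| \leq C_N\, \lambda^{-N} \qquad \text{for all~$N$}\:.
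\eeq
For a family in~$\H^\infty$, this bound is uniform in~$m$.

\begin{Prp} \label{prpcomplete}
Smooth, spatially compact solutions satisfy
\beq \label{expand}
\psi = \int_{\R^3} E_{u,\kk}\, \hat{\psi}(u,\kk)\: du\, d\kk \:,\qquad
(\psi | \phi)_m = (2 \pi)^4 \int_{\R^3} \hat{\psi}^\dagger \hat{\phi} \: du\, d\kk \:.
\eeq
The map~$\psi \mapsto (2\pi)^2 \hat{\psi}$ extends to a unitary map from~$\H_m$ onto~$L^2(\R^3, \C^2)$.
\end{Prp}
\begin{proof}
Write~$\psi = \int e^{-i \kk \cdot \yy}\, \psi_\kk \, d\kk$ and fix~$\kk$. Then~$\psi_\kk$
solves~\eqref{sep}. Let~$\chi$ be the corresponding solution of~\eqref{free}.

We first pass from the curve~$t=0$ to the curve~$T=0$. By finite propagation speed,
a solution of~\eqref{sep} has compact support on~$t=0$ if and only if, for some~$R$,
it vanishes in the two wedges
\[ \{s>R,\: l<-R\} \qquad \text{and} \qquad \{s<-R,\: l>R\} \:. \]
This condition keeps its form when~$s$ is replaced by~$\zeta$. It is therefore equivalent
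to~$\chi$ having compact support on~$T=0$. For any other smooth solution~$\tilde{\chi}$
of~\eqref{free}, the one-form
$\tilde{\chi}_2^\dagger \chi_2\, d\zeta - \tilde{\chi}_1^\dagger \chi_1\, dl$
is closed and vanishes in the wedges. Both curves run from one wedge to the other.
Using that~$d\zeta = B^\dagger B\, ds$, we conclude that
\beq \label{stokes}
\int_{t=0} \tilde{\psi}_\kk^\dagger\, \psi_\kk\: dx = \int_{T=0} \tilde{\chi}^\dagger \chi\: dX \:.
\eeq

On~$T=0$ we use the ordinary Fourier transform,
$\chi = \int e^{iwX}\, \check{\chi}(w)\, dw$. The plane wave~\eqref{plane}
restricts to~$e^{i w(u) X} e_u$ with~$w(u) = u - 1/(4u)$. Taking it as~$\tilde{\chi}$
in~\eqref{stokes} gives
\[ \hat{\psi}(u,\kk) = e_u^\dagger\, \check{\chi}\big( w(u) \big) \:. \]
The function~$w$ maps each of the half-lines~$\pm u>0$ diffeomorphically onto~$\R$. The two
preimages~$u_\pm$ of a given value satisfy~$4 u_+ u_- = -1$. Hence
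\[ e_{u_+}^\dagger e_{u_-} = 0 \:,\qquad e_u^\dagger e_u = 1 + \frac{1}{4u^2} = w'(u) \:, \]
so that the four columns of~$e_{u_\pm}/\sqrt{w'(u_\pm)}$ are an orthonormal basis of~$\C^4$.
Expanding~$\check{\chi}$ in this basis and substituting~$dw = w'(u)\, du$, we see that
$\check{\chi} \mapsto \hat{\psi}(\cdot, \kk)$ is unitary from~$L^2(\R, \C^4)$ onto~$L^2(\R, \C^2)$,
and that the identity
\[ \chi = \int_\R e^{-i (ul + \zeta/(4u))}\, e_u\, \hat{\psi}(u,\kk)\: du \]
holds on~$T=0$. In view of~\eqref{decay}, both sides are smooth solutions of~\eqref{free}.
Thus they agree everywhere. Transforming back and integrating over~$\kk$ gives the
first formula in~\eqref{expand}.

Together with~\eqref{stokes}, we have also shown that for every~$\kk$ the
map~$\psi_\kk|_{t=0} \mapsto \sqrt{2 \pi}\, \hat{\psi}(\cdot, \kk)$ extends to a unitary map
from~$L^2(\R, \C^4)$ onto~$L^2(\R, \C^2)$. These maps are measurable in~$\kk$, because
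their integral kernels are continuous for~$u \neq 0$. Their direct integral is therefore unitary.
The remaining claims follow from Plancherel's theorem in~$\yy$, which gives
$\|\psi\|_m^2 = (2 \pi)^3 \int d\kk \int_{t=0} |\psi_\kk|^2\, dx$.
\end{proof}

\section{The Fermionic Signature Operator} \label{secsig}
\begin{Thm} \label{thmsig}
In a smooth plane electromagnetic wave, the Dirac operator has the strong mass oscillation
property. The operator~$\Sig_m$ multiplies the mode coefficients~$\hat{\psi}(u,\kk)$
by~$\epsilon(u) := u/|u|$.
\end{Thm}
\begin{proof}
Let~$\psi, \phi \in \H^\infty$. The phase~$\theta_0 := \theta - m^2 s/(4u)$ and the
matrix~$\kappa$ do not depend on~$m$. Integrating~\eqref{expand} over~$m$ thus gives
\[ \p \psi = \int_{\R^3} e^{-i \theta_0}
\begin{pmatrix} \alpha_0 \\ (\alpha_1 - i \kappa \alpha_0)/(2u) \end{pmatrix} du\, d\kk
\qquad \text{with} \qquad
\alpha_j := \int_I m^j\, e^{-\frac{i m^2 s}{4u}}\: \hat{\psi}_m(u,\kk)\: dm \:. \]
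The same formula holds for~$\p \phi$, with coefficients denoted by~$\beta_j$.
By~\eqref{decay}, we may apply Plancherel's theorem in~$(l,\yy)$ for fixed~$s$.
The matrix~$\gamma^0$ exchanges the upper and lower components, and the two terms
containing~$\kappa$ cancel because~$\kappa$ is Hermitian. Hence
\beq \label{planch1}
\int_{\R^3} (\p \psi)^\dagger \gamma^0\, \p \phi\: dl\, d\yy
= (2 \pi)^3 \int_{\R^3} \frac{\alpha_0^\dagger \beta_1 + \alpha_1^\dagger \beta_0}{2u}\: du\, d\kk \:.
\eeq
After the substitution~$v=m^2/(4u)$, the~$\alpha_j$ and~$\beta_j$ are Fourier integrals in~$s$.
Since~$|dm/dv| = 2|u|/m$, Plancherel's theorem in~$s$ yields
\beq \label{planch2}
\int_\R \alpha_j^\dagger \beta_n\: ds = 4 \pi\, |u| \int_I m^{j+n-1}\: \hat{\psi}_m^\dagger \hat{\phi}_m\: dm
\qquad (j,n \in \{0,1\}) \:.
\eeq
In particular, $\alpha_j/\sqrt{|u|}$ and~$\beta_n/\sqrt{|u|}$ are square integrable in~$(s,u,\kk)$.
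We can therefore integrate~\eqref{planch1} over~$s$ and use Fubini's theorem to obtain
\[ \bra \p \psi | \p \phi \ket = (2 \pi)^4 \int_I dm \int_{\R^3} \epsilon(u)\:
\hat{\psi}_m^\dagger \hat{\phi}_m\: du\, d\kk \:. \]
By Proposition~\ref{prpcomplete}, this is~\eqref{Sdef} with~$\Sig_m$ as claimed, and~$\|\Sig_m\|=1$.
The strong mass oscillation property thus holds with~$c=1$. Finally, the inner integral is
continuous in~$m$ by~\eqref{decay} and dominated convergence.
\end{proof}

We remark that if~$\Av$ is bounded, then~\eqref{planch2} and~\eqref{decay} show
that~$\p \psi, \p \phi \in L^2(\scrM, \C^4)$, so that the order of integration
in~\eqref{stip} plays no role.

\section{Hadamard Form of the Fermionic Projector} \label{sechadamard}
We define wave front sets using the Fourier transform~$\int e^{i \xi p} f(p)\, d^4p$,
so that the wave~$e^{-i \xi p}$ has momentum~$\xi$ and frequency~$\xi^0$.
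The wave front set of a matrix-valued distribution is the union of those of its entries. Let
\[ \mathscr{R} = \big\{ (p,\xi,q,-\xi) \:\big|\: \xi \neq 0,\; \xi^2=0,\; q-p \in \R\, \xi \big\} \:. \]
A distribution on~$\scrM \times \scrM$ is {\em{of Hadamard form}} if its wave front set
equals~$\mathscr{R} \cap \{\xi^0<0\}$, i.e.\ if it has precisely the light-cone singularities of
negative frequency. We come to the main result.

\begin{Thm} \label{thmH}
For every smooth plane electromagnetic wave and every~$m>0$, the kernel~$\Pk$ of the fermionic
projector is of Hadamard form.
\end{Thm}
\noindent
The FP state is the pure quasi-free state which Araki's construction~\cite{araki} associates with
the projection~$\chi_{(-\infty,0)}(\Sig_m)$. Its two-point distribution is~$-\Pk$
(see~\cite[Section~6]{hadamard}). Theorem~\ref{thmH} can thus be restated as follows.

\begin{Corollary}
The FP state in a smooth plane electromagnetic wave is a Hadamard state.
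\end{Corollary}

We need two general facts, both valid for an arbitrary smooth electromagnetic potential.
The first is microlocal elliptic regularity: the wave front set of a solution of a
linear system lies in the set where the principal symbol is not invertible
(see~\cite[Section~18.1]{hormander}). The second is
\beq \label{WFk}
\WF k_m = \mathscr{R} \:.
\eeq
Indeed, for every normally hyperbolic system on~$\scrM$, the difference of the advanced and
retarded Green's operators has wave front set~$\mathscr{R}$ (see~\cite[Theorem~A.5]{sanders}
or~\cite[Theorem~1.1]{fewster}; the scalar case goes back to~\cite{DH}).
Let~$2 \pi i K$ be this difference for~$\Dir^2-m^2$. Then~$k_m = (\Dir+m) K$. Since~$\gamma^5$
anti-commutes with~$\Dir$, it commutes with~$K$, and so~$2m K = k_m + \gamma^5 k_m \gamma^5$.
Hence~$\WF k_m = \WF K$. (Alternatively, \eqref{WFk} is a special case
of~\cite[Corollary~1.2]{fewster}.)

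\begin{proof}[Proof of Theorem~\ref{thmH}]
By~\eqref{dual}, the mode coefficients of~$k_m f$ are~$(2 \pi)^{-4} \bra E_{u,\kk} | f \ket$. We set
\[ \Pk_\pm(\overline{f} \otimes g) := (2 \pi)^{-4} \int_{\pm u>0}
\bra E_{u,\kk} | f \ket^\dagger\, \bra E_{u,\kk} | g \ket \: du\, d\kk \:. \]
By Lemma~\ref{lemmaphase} and the Schwartz kernel theorem, this defines distributions
on~$\scrM \times \scrM$. They solve the Dirac equation in the first variable and its adjoint
in the second. Combining~\eqref{dual}, Proposition~\ref{prpcomplete} and Theorem~\ref{thmsig},
we find that
\beq \label{split}
k_m = \Pk_+ + \Pk_- \qquad \text{and} \qquad \Pk = -\Pk_- \:.
\eeq

Localize~$\Pk_\pm$ with~$\overline{f} \otimes g$. In the notation of Lemma~\ref{lemmaphase},
the Fourier transform at~$(\xi,\eta)$ is~$\Pk_\pm(\overline{f_\xi} \otimes g_{-\eta})$.
If~$\pm \xi^0 \leq 0$, then~$u\, \xi^0 \leq 0$ on the domain of integration. Applying~\eqref{rapid}
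to the first factor and~\eqref{trivial} to the second, we get
\[ \big| \Pk_\pm(\overline{f_\xi} \otimes g_{-\eta}) \big|
\leq C_N \int_{\R^3} \frac{\lambda\: du\, d\kk}{(\lambda + |\xi^0|)^{N+5}}
\leq \frac{C_N'}{(1+|\xi^0|)^N} \:, \]
uniformly in~$\eta$ and in the spatial components of~$\xi$. This is rapid decay in a conic
neighborhood of every~$(\xi, \eta)$ with~$\pm \xi^0<0$. Exchanging the roles of the two factors
gives the same for~$\pm \eta^0>0$. Moreover, elliptic regularity
implies that~$\xi^2=\eta^2=0$ on~$\WF \Pk_\pm$. Altogether,
\beq \label{WFpm}
\WF \Pk_\pm \subset \big\{ (p,\xi,q,\eta) \:\big|\: \xi^2=\eta^2=0,\;\;
\pm \xi^0 \geq 0 \geq \pm \eta^0 \big\} \:.
\eeq

A point common to~$\WF \Pk_+$ and~$\WF \Pk_-$ would have~$\xi^0=\eta^0=0$
and hence~$\xi=\eta=0$, which is impossible. The two wave front sets are therefore disjoint,
and no singularities cancel in the sum~\eqref{split}. By~\eqref{WFk}, this means that
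\[ \WF \Pk_+ \cup \WF \Pk_- = \mathscr{R} \:. \]
Since~$\xi^0 \neq 0$ on~$\mathscr{R}$, it follows from~\eqref{WFpm}
that~$\WF \Pk = \WF \Pk_- = \mathscr{R} \cap \{\xi^0<0\}$.
\end{proof}

\section{Example: Local Frequency in a Harmonic Wave} \label{secex}
The wave~$A_2 = a \cos(\Omega s)$, $A_3=0$ with~$a, \Omega \neq 0$, considered
in~\cite[Section~9]{FR}, shows how the local frequency differs from the Fourier spectrum.
For~$\kk=0$, the expansion in Bessel functions gives
\[ e^{-i \theta} = e^{-iul}\: e^{-\frac{i}{4u} ( m^2 + a^2/2 )\, s}
\sum_{n \in \Z} J_n \Big( \frac{a^2}{16\, \Omega u} \Big)\, e^{-2 i n \Omega s} \:. \]
A mode with~$u<0$ thus contains arbitrarily large positive frequencies.
Its local frequency~\eqref{freqintro}, however, satisfies
\[ \partial_t \theta = u + \frac{m^2 + a^2 \cos^2 (\Omega s)}{4u} \leq -m \]
at every point. Lemma~\ref{lemmaphase} works with this quantity directly, so that
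the sidebands never have to be estimated.

\section{Outlook} \label{secoutlook}
The proof in Section~\ref{sechadamard} uses the plane wave only through a complete
family of modes whose local frequencies have a fixed sign and dominate their own time derivatives.
It is natural to try the same method for the gravitational plane waves proposed
in~\cite[Section~10]{FR}. There one would have to deal with caustics of the phase~$\theta$,
which do not occur for electromagnetic waves. We leave this question open.

\end{document}
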